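\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}

\title{Shattering for Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the ground set of a family at random with $p$ colors, and call a sunflower with $p$ petals \emph{rainbow} if, for each $i$, its $i$th petal uses only color $i$. Alweiss, Lovett, Wu and Zhang proposed a strengthening of the sunflower conjecture: $C^k$ sets of size $k$ should be likely to contain a rainbow sunflower. We prove that the two conjectures are equivalent, so the recently announced exponential bound for sunflowers implies both. We also determine the exponent of the failure probability. Among large families of a given size, the complete family is asymptotically the worst.
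\end{abstract}

\section{Introduction}

A $p$-\emph{sunflower} consists of $p\ge 2$ distinct sets $S_1,\dots,S_p$, any two of which meet in the same set $Y$. The set $Y$ is the \emph{core}, and the disjoint sets $S_i\setminus Y$ are the \emph{petals}. Let $c(p,k)$ be the least $c\ge1$ such that, for every $j\le k$, every family of more than $c^j$ sets of size $j$ contains a $p$-sunflower. The same bound then holds for sets of size at most $j$, since padding each set with its own new elements changes no intersections.

Erd\H{o}s and Rado \cite{ER} showed that $c(p,k)\le pk$, and conjectured that $c(p,k)$ is bounded by a function of $p$. Building on the breakthrough of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and on work of Frankston, Kahn, Narayanan and Park \cite{FKNP}, Rao \cite{Rao} proved that $c(p,k)=O(p\log(pk))$. Bell, Chueluecha and Warnke \cite{BCW} improved this to $O(p\log k)$. Very recently, Buci\'c, He and Lee \cite{BHL} proved the related conjecture of Erd\H{o}s and Szemer\'edi on dense families, and OpenAI \cite{OpenAI} announced a proof of the Erd\H{o}s--Rado conjecture itself.

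The arguments of \cite{ALWZ,Rao} produce more than a sunflower. They fix a core, split the ground set $[n]$ at random, and find one petal in each part. Given a coloring of $[n]$ with colors $1,\dots,p$, call a $p$-sunflower \emph{rainbow} if its sets can be ordered so that every element of $S_i\setminus Y$ has color $i$. The colors in the core do not matter. Throughout, a random coloring is uniformly distributed on $[p]^n$.

If the core must be chosen before the coloring, no exponential bound is possible: there are families of $(\log k)^{k-o(k)}$ sets in which no fixed core succeeds with probability more than $1/2$ \cite{ALWZ}. Alweiss, Lovett, Wu and Zhang conjectured, for three colors, that $C^k$ sets do suffice when the core may depend on the coloring. This \emph{rainbow sunflower conjecture} implies the sunflower conjecture for the same number of petals. The difficulty in the converse is that a given sunflower may be rainbow with only exponentially small probability, and the usual tool for boosting such probabilities, the spread lemma, brings back the factor $\log k$. We prove the converse for every number of colors.

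\begin{theorem}\label{thm:main}
Let $\cF$ be a nonempty family of sets of size at most $k$, and let $c=c(p,k)$. Under a random coloring, the probability that $\cF$ has no rainbow $p$-sunflower is at most
\[
\frac{\big(p(c+1)\big)^k}{|\cF|}.
\]
\end{theorem}

For somewhat larger families, we can say how small the failure probability really is. The family of all $k$-subsets of $[m]$ has no rainbow sunflower when color $1$ is missing from $[m]$, which happens with probability $(1-1/p)^m$. No family of the same size is significantly worse.

\begin{theorem}\label{thm:sharp}
For every $0<\delta<1$ there is a constant $\alpha=\alpha(\delta)$ with the following property. Let $k\ge1$ and $m\ge \alpha\, p\, c(p,k)^2 k$ be integers, and let $\cF$ be a family of at least $\binom mk$ sets of size $k$. Under a random coloring, the probability that $\cF$ has no rainbow $p$-sunflower is at most
\[
(1-1/p)^{(1-\delta)m}.
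\]
\end{theorem}

There is no restriction on the size of the ground set. For a family of $r^k$ sets, the exponent in Theorem~\ref{thm:sharp} has order $rk/p$, whereas the argument with a fixed core in \cite{Rao} gives an exponent of order $r/p$.

We also obtain a rainbow version of the theorem of Buci\'c, He and Lee.

\begin{theorem}\label{thm:dense}
Let $p\ge3$, and let $\cF$ be a nonempty family of subsets of $[n]$. Under a random coloring, the probability that $\cF$ has no rainbow $p$-sunflower is at most $3\big(2-\frac1{16p^4}\big)^n/|\cF|$.
\end{theorem}

These three theorems are unconditional. The result announced in \cite{OpenAI} is that $c(p,k)\le c_p$ for a constant $c_p$ depending only on $p$. We rely on the report in \cite{KSY} for this statement, and have not checked its proof. Given it, Theorem~\ref{thm:main} shows that $(2p(c_p+1))^k$ sets contain a rainbow $p$-sunflower with probability at least $1-2^{-k}$, which proves the rainbow sunflower conjecture. Likewise, Theorem~\ref{thm:sharp} then applies as soon as $m/k$ exceeds a constant depending on $p$ and $\delta$. We do not give a new proof of the sunflower conjecture, and we make no progress on whether $c(p,k)=O(p)$.

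All three proofs start by replacing the coloring with a single random set. Let $W_\gamma\subseteq[n]$ contain each element independently with probability $\gamma$.

\begin{lemma}\label{lem:transfer}
For any collection of $p$-sunflowers on $[n]$, the probability that none of them is rainbow under a random coloring is at most the probability that none of them has all its petals inside $W_{1/p}$.
\end{lemma}

Call $D\subseteq[n]$ \emph{barren} for $\cF$ if no $p$-sunflower of $\cF$ has all its petals inside $D$. By Lemma~\ref{lem:transfer}, it is enough to show that $W_{1/p}$ is unlikely to be barren. The gain is that all the petals now obey the same constraint, so an ordinary sunflower theorem applies. Indeed, if $D$ is barren, then for every $T\subseteq[n]\setminus D$,
\begin{equation}\label{eq:class}
\{S\cap D: S\in\cF,\ S\setminus D=T\}\quad\text{contains no $p$-sunflower.}
\end{equation}

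Theorem~\ref{thm:dense} follows at once. By \cite[Theorem 1]{BHL}, for $p\ge3$ a family of subsets of a $d$-element set with no $p$-sunflower has at most $3(2-\frac1{16p^3})^d$ members. Summing over the $2^{n-|D|}$ choices of $T$ in \eqref{eq:class}, we find that every barren $D$ satisfies
\[
|\cF|\le 3\cdot 2^n\Big(1-\frac1{32p^3}\Big)^{|D|}.
\]
For $D=W_{1/p}$, the right side has expectation $3\cdot2^n(1-\frac1{32p^4})^n$, and Markov's inequality gives the theorem.

The next section deduces Theorems~\ref{thm:main} and~\ref{thm:sharp}. We prove Lemma~\ref{lem:transfer} in Section~\ref{sec:shatter}.

\section{Random sets and barren sets}

Theorem~\ref{thm:main} is the combination of Lemma~\ref{lem:transfer} with the case $\gamma=1/p$ of the next lemma. The idea of adding a member of the family to the random set, and counting the members inside the union, comes from \cite{ALWZ,FKNP,Rao}.

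\begin{lemma}\label{lem:count}
Let $\cF$ be a nonempty family of sets of size at most $k$, let $c\ge c(p,k)$, and let $0<\gamma\le1$. Then
\[
\Pr[W_\gamma\text{ is barren}]\le \frac{\big((c+1)/\gamma\big)^k}{|\cF|}.
\]
\end{lemma}

\begin{proof}
Let $N(Z)$ be the number of members of $\cF$ contained in $Z$, and put $M=(c+1)^k$. Suppose that $D$ is barren and $S\in\cF$. Every member $S'\subseteq D\cup S$ has $S'\setminus D\subseteq S$. By \eqref{eq:class}, at most $c^{k-|T|}$ members have $S'\setminus D=T$. Hence
\[
N(D\cup S)\le\sum_{T\subseteq S}c^{k-|T|}\le M.
\]
The set $W_\gamma\cup S$ is distributed as $W_\gamma$ conditioned on containing $S$. So, for every $S\in\cF$,
\[
\Pr[W_\gamma\text{ is barren}]\le\Pr[N(W_\gamma\cup S)\le M]\le\gamma^{-k}\Pr[S\subseteq W_\gamma\text{ and }N(W_\gamma)\le M].
\]
Summed over $S\in\cF$, the probabilities on the right add up to $\E\big[N(W_\gamma)\cdot 1_{N(W_\gamma)\le M}\big]\le M$.
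\end{proof}

For Theorem~\ref{thm:sharp}, it is convenient to write $V_t=W_{1-e^{-t}}$. The union of independent copies of $V_s$ and $V_t$ is distributed as $V_{s+t}$. Thus, if $\cD$ is a family of sets that is closed under taking subsets, then
\begin{equation}\label{eq:repeat}
\Pr[V_t\in\cD]\le\Pr[V_s\in\cD]^{\lfloor t/s\rfloor}.
\end{equation}
The barren sets form such a family. Applying \eqref{eq:repeat} to Lemma~\ref{lem:count} gives exponential decay in $t$, but at a rate that depends on $c$. Our main technical lemma recovers the correct rate. It says that if a weak bound survives the deletion of any $b$ elements, then landing in $\cD$ is about as unlikely as missing $b$ prescribed elements.

\begin{lemma}\label{lem:amplify}
For every $0<\delta<1$ there is a constant $\beta=\beta(\delta)$ with the following property. Let $\cD$ be a family of subsets of $[n]$ that is closed under taking subsets, and let $a,b,s>0$. Suppose that
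\[
\Pr[V_s\setminus B\in\cD]\le e^{-a}\qquad\text{for every $B\subseteq[n]$ with $|B|\le b$.}
\]
Then $\Pr[V_t\in\cD]\le e^{-(1-\delta)tb}$ for every $t\ge\beta s(1+sb/a)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\cD$ be the family of sets that are barren for $\cF$, and set
\[
c=c(p,k),\qquad d=\lceil\delta m/3\rceil,\qquad b=m-d,\qquad s=2e(c+1)k/d,\qquad a=k/2.
\]
If $\alpha$ is large enough, then $d\ge k$, $s\le1$ and $b\ge(1-\delta/2)m$. We verify the hypothesis of Lemma~\ref{lem:amplify}.

Fix $B$ with $|B|\le b$. For $T\subseteq B$ with $|T|\le k$, let $\cG_T=\{S\setminus B:S\in\cF,\ S\cap B=T\}$. We claim that for some $1\le j\le k$, some $T$ of size $k-j$ has $|\cG_T|\ge\binom dj$. Suppose not. There are at most $\binom b{k-j}$ sets $T$ of size $k-j$, and $|\cG_T|\le1$ when $|T|=k$. So
\[
|\cF|<\sum_{j=0}^k\binom b{k-j}\binom dj=\binom mk,
\]
where the inequality is strict because $|\cG_\emptyset|<\binom dk$. This contradiction proves the claim.

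Let $\cG=\cG_T$ be given by the claim. It consists of at least $(d/j)^j$ sets of size $j$, all disjoint from $B$. Adding $T$ to the sets of a sunflower in $\cG$ gives a sunflower in $\cF$ with the same petals. So, if $D\setminus B$ is barren for $\cF$, then $D$ is barren for $\cG$. Put $s_0=sj/k$. Since $s_0\le1$, we have $1-e^{-s_0}\ge s_0/2=e(c+1)j/d$, and Lemma~\ref{lem:count} gives
\[
\Pr[V_{s_0}\text{ is barren for }\cG]\le\Big(\frac d{ej}\Big)^j\Big(\frac jd\Big)^j=e^{-j}.
\]
By \eqref{eq:repeat}, $\Pr[V_s\setminus B\in\cD]\le e^{-j\lfloor k/j\rfloor}\le e^{-a}$, as required.

Now let $t=-\ln(1-1/p)\ge1/p$, so that $V_t=W_{1/p}$. We have $s\le12eck/(\delta m)$ and $sb/a\le24ec/\delta$. Therefore
\[
s(1+sb/a)\le\frac{300e^2c^2k}{\delta^2m}\le\frac{300e^2}{\delta^2\alpha p}\le\frac t{\beta(\delta/2)}
\]
once $\alpha$ is large enough. Lemma~\ref{lem:amplify}, applied with $\delta/2$, yields
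\[
\Pr[W_{1/p}\in\cD]\le e^{-(1-\delta/2)tb}\le e^{-(1-\delta)tm}=(1-1/p)^{(1-\delta)m}.
\]
Lemma~\ref{lem:transfer} completes the proof.
\end{proof}Lemma~\ref{lem:amplify} is not specific to sunflowers. As a second application, it gives the optimal exponent in the spread lemma. A random set $S$ is $r$-\emph{spread} if $\Pr[Z\subseteq S]\le r^{-|Z|}$ for every set $Z$.

\begin{theorem}\label{thm:spread}
For every $0<\delta<1$ there is a constant $C=C(\delta)$ with the following property. If $S\subseteq[n]$ is an $r$-spread random set of size at most $k$, where $k\ge1$, then for every $0<\gamma<1$,
\[
\Pr[W_\gamma\text{ contains no set in the support of }S]\le(2k)^{C}(1-\gamma)^{(1-\delta)r}.
\]
\end{theorem}

The exponent $r$ is best possible, since the support may consist of all transversals of $k$ disjoint sets of size $r$.

\begin{proof}
We use the following form of the spread lemma (see \cite{Rao,BCW}, and \cite{Bell} for general spread distributions). There is a constant $K$ such that if a random set of size at most $k$ is $\rho$-spread, and $\gamma'=K\ln(2k)/\rho\le1$, then $W_{\gamma'}$ contains a set in its support with probability at least $1-1/(2k)$.

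The same conclusion holds for $V_{K\ln(2k)/\rho}$, for every $\rho>0$. To see this, replace each element by $\ell$ copies, and let the random set use an independent uniform copy of each of its elements. The new random set is $\ell\rho$-spread. Apply the lemma to it, and let $\ell\to\infty$.

Let $\cD$ consist of the sets that contain no set in the support of $S$, and let $b=(1-\delta/2)r$. If $|B|\le b$, then $\Pr[S\cap B=\emptyset]\ge\delta/2$. Conditioned on this event, $S$ is $(\delta r/2)$-spread. So the hypothesis of Lemma~\ref{lem:amplify} holds with $s=2K\ln(2k)/(\delta r)$ and $a=\ln(2k)$, and we have $sb/a\le2K/\delta$. Applying that lemma with $\delta/2$ gives a constant $C=C(\delta)$ such that $\Pr[V_t\in\cD]\le e^{-(1-\delta)tr}$ whenever $tr\ge C\ln(2k)$. For smaller $t$, we have $(2k)^Ce^{-(1-\delta)tr}\ge1$. Taking $t=-\ln(1-\gamma)$ proves the theorem.
\end{proof}

\section{Shattered sets}\label{sec:shatter}

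A set of colorings $\cA\subseteq[p]^n$ \emph{shatters} $D\subseteq[n]$ if every coloring of $D$ is the restriction of a member of $\cA$. In particular, $\cA$ shatters the empty set exactly when it is nonempty. The next lemma belongs to the Sauer--Shelah family. For $p=2$ it is due to Pajor \cite{Pajor}, and larger alphabets were studied by Karpovsky and Milman \cite{KM}. We give the standard induction for completeness.

\begin{lemma}\label{lem:shatter}
For every $\cA\subseteq[p]^n$, we have $|\cA|/p^n\le\Pr[\cA\text{ shatters }W_{1/p}]$.
\end{lemma}

\begin{proof}
The case $n=0$ is immediate. For $n\ge1$ and $j\in[p]$, let $\cA_j\subseteq[p]^{n-1}$ consist of the restrictions of those members of $\cA$ that give color $j$ to the element $n$. For $D\subseteq[n-1]$, let $h(D)$ be the number of $j$ such that $\cA_j$ shatters $D$. If $h(D)\ge1$, then $\cA$ shatters $D$. If $h(D)=p$, then $\cA$ also shatters $D\cup\{n\}$. Hence
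\[
\frac{h(D)}p\le\Big(1-\frac1p\Big)\cdot1_{\cA\text{ shatters }D}+\frac1p\cdot1_{\cA\text{ shatters }D\cup\{n\}}.
\]
Take the expectation over $D=W_{1/p}\cap[n-1]$. The right side becomes $\Pr[\cA\text{ shatters }W_{1/p}]$. By induction, the left side becomes at least $\frac1p\sum_j|\cA_j|/p^{n-1}=|\cA|/p^n$.
\end{proof}

We apply this to the set of \emph{bad} colorings. The resulting comparison is in the spirit of McDiarmid's coupling for percolation \cite{McDiarmid}.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\cA$ be the set of colorings under which no sunflower of the collection is rainbow. Suppose that $\cA$ shatters $D$, and that some sunflower of the collection has all its petals inside $D$. The petals are disjoint, so some coloring of $D$ gives color $i$ to the whole of the $i$th petal, for every $i$. This coloring extends to a member of $\cA$, which is a contradiction. Thus no set shattered by $\cA$ contains all the petals of a sunflower of the collection, and Lemma~\ref{lem:shatter} finishes the proof.
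\end{proof}

\section{Exchangeable sequences}

The proof of Lemma~\ref{lem:amplify} uses relative entropy. For distributions $P,Q$ on a finite set, let $\KL PQ=\sum_xP(x)\ln(P(x)/Q(x))$. Besides nonnegativity and the chain rule, we need two facts. First, if $P$ is supported on $E$, then
\begin{equation}\label{eq:support}
\KL PQ=\KL P{Q(\cdot\mid E)}+\ln\frac1{Q(E)}\ge\ln\frac1{Q(E)}.
\end{equation}
Second, if $Q$ has full support, then
\begin{equation}\label{eq:phi}
\KL PQ=\sum_xQ(x)\,\varphi\big(P(x)/Q(x)\big),\qquad\text{where }\varphi(z)=z\ln z-z+1.
\end{equation}
The function $\varphi$ is nonnegative, and it decreases continuously from $1$ to $0$ on $[0,1]$.

A sequence of random variables is \emph{exchangeable} if permuting it does not change its distribution. The following lemma says that after a short prefix of such a sequence is fixed, the next few terms are nearly independent. This kind of conditioning was used by Raghavendra and Tan \cite{RT} to round semidefinite programs, and by Kozma and Samotij \cite{KS} to study lower tails.

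\begin{lemma}\label{lem:exchange}
Let $X_1,\dots,X_N$ be exchangeable, and suppose that their joint distribution has relative entropy at most $\Lambda>0$ with respect to the product distribution $Q^N$. Let $L,w$ be positive integers with $Lw=\epsilon N$, where $0<\epsilon<1$. Then there are an index $0\le i\le(L-1)w$ and a possible value of $(X_1,\dots,X_i)$ such that, conditioned on this value, the distribution $R$ of $X_{i+1}$ and the distribution $P$ of $(X_{i+1},\dots,X_{i+w})$ satisfy
\[
\KL RQ\le\frac\Lambda{(1-\epsilon)^2N}\qquad\text{and}\qquad\KL P{R^w}\le\frac\Lambda{(1-\epsilon)L^2}.
\]
\end{lemma}

\begin{proof}
For $0\le i<N$, let $R_i$ be the conditional distribution of $X_{i+1}$ given $X_1,\dots,X_i$, and let $d_i=\E[\KL{R_i}Q]$. By the chain rule, $\sum_id_i\le\Lambda$. If $i\le j<N$, exchangeability shows that $R_i$ is also the conditional distribution of $X_{j+1}$ given $X_1,\dots,X_i$. Therefore
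\begin{equation}\label{eq:gap}
d_j-d_i=\E\Big[\ln\frac{R_j(X_{j+1})}{Q(X_{j+1})}-\ln\frac{R_i(X_{j+1})}{Q(X_{j+1})}\Big]=\E[\KL{R_j}{R_i}]\ge0.
\end{equation}
So the $d_i$ are nonnegative and nondecreasing, which gives
\[
d_{Lw}\le \frac\Lambda{N-Lw}=\frac\Lambda{(1-\epsilon)N}=:\bar d.
\]
Consequently, some $i\in\{0,w,\dots,(L-1)w\}$ has $d_{i+w}-d_i\le\bar d/L$. Fix this $i$, and regard $R=R_i$ and $P$ as functions of $X_1,\dots,X_i$. We have $\E[\KL RQ]\le\bar d$. By the chain rule and \eqref{eq:gap},
\[
\E[\KL P{R^w}]=\sum_{j=i}^{i+w-1}(d_j-d_i)\le\frac{w\bar d}L.
\]
Hence there is a value of $(X_1,\dots,X_i)$ for which
\[
(1-\epsilon)\cdot\frac{\KL RQ}{\bar d}+\epsilon\cdot\frac{\KL P{R^w}}{w\bar d/L}\le1.
\]
Each of the two terms is then at most $1$. Since $w/N=\epsilon/L$, these are the claimed bounds.
\end{proof}

\section{Proof of Lemma~\ref{lem:amplify}}

We shall generate $V_t$ one element at a time, and condition on the result lying in $\cD$. If this event is not unlikely enough, then the conditioning can substantially suppress at most $b$ elements. A short stretch of the sequence then behaves like a random subset of the other elements, and so it should escape from $\cD$.

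Let $\epsilon=1/\lceil3/\delta\rceil$, and let $\xi\in(0,1)$ satisfy $\varphi(\xi)=1-\epsilon$. Set
\[
\beta=\frac2{(\epsilon\xi)^2},\qquad L=\Big\lfloor\frac{2sb}{\epsilon\xi a}\Big\rfloor+1,\qquad u=\frac{\epsilon\xi t}L,\qquad\Lambda=(1-\delta)tb.
\]
We have $Ls/(\epsilon\xi)\le\beta s(1+sb/a)\le t$, so $u\ge s$. For each $B$ with $|B|\le b$, the family $\{A:A\setminus B\in\cD\}$ is closed under taking subsets. Thus \eqref{eq:repeat} and the hypothesis of the lemma give
\begin{equation}\label{eq:window}
\Pr[V_u\setminus B\in\cD]\le e^{-a\lfloor u/s\rfloor}\le e^{-au/(2s)}.
\end{equation}

Suppose, for a contradiction, that $\Pr[V_t\in\cD]>e^{-\Lambda}$. Let $w$ be a large integer and let $N=Lw/\epsilon$, which is also an integer. We shall let $w\to\infty$ with $n$ and all the parameters above fixed.

Let $Q$ be the distribution on $[n]\cup\{*\}$ that gives mass $t/N$ to each element of $[n]$, and the remaining mass to $*$. By the \emph{set} of a sequence, we mean the set of elements of $[n]$ that occur in it. The set of $N$ independent samples from $Q$ avoids a given $A\subseteq[n]$ with probability $(1-|A|t/N)^N$, which tends to $e^{-t|A|}$. By inclusion--exclusion, this set converges in distribution to $V_t$. So, for large $w$, it lies in $\cD$ with probability more than $e^{-\Lambda}$.

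Let $X_1,\dots,X_N$ be distributed as these samples, conditioned on their set lying in $\cD$. They are exchangeable, and by the identity in \eqref{eq:support} their relative entropy with respect to $Q^N$ is at most $\Lambda$. Let $R$ and $P$ be given by Lemma~\ref{lem:exchange}. We draw three conclusions.

\begin{enumerate}
\item \emph{Few elements are suppressed.} Let $B=\{v\in[n]:R(v)\le\xi t/N\}$. By \eqref{eq:phi} and the choice of $\xi$,
\[
|B|\cdot\frac tN\cdot(1-\epsilon)\le\KL RQ\le\frac{(1-\delta)tb}{(1-\epsilon)^2N}.
\]
Since $(1-\epsilon)^3\ge1-3\epsilon\ge1-\delta$, we get $|B|\le b$.

\item \emph{Independent samples from $R$ tend to escape from $\cD$.} Let $Q_B$ give mass $\xi t/N=u/w$ to each element of $[n]\setminus B$, and the remaining mass to $*$. Then $Q_B(v)\le R(v)$ for every $v\in[n]$, so a sample from $Q_B$ can be obtained by taking a sample from $R$ and sometimes replacing it with $*$. This can only shrink the set of a sequence. Since $\cD$ is closed under taking subsets,
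\[
\Pr_{R^w}[\text{the set lies in }\cD]\le\Pr_{Q_B^w}[\text{the set lies in }\cD]=\Pr[V_u\setminus B\in\cD]+o(1).
\]
The last step is the same convergence as before. It is uniform in $B$, because there are only finitely many choices of $B$. By \eqref{eq:window}, the right side is at most $e^{-au/(2s)}+o(1)$.

\item \emph{Samples from $P$ never escape from $\cD$.} The set of $X_{i+1},\dots,X_{i+w}$ is contained in the set of $X_1,\dots,X_N$, which always lies in $\cD$.
\end{enumerate}

The last two conclusions and \eqref{eq:support} give a lower bound on $\KL P{R^w}$, and Lemma~\ref{lem:exchange} gives an upper bound:
\[
\frac{a\epsilon\xi t}{2sL}-o(1)=\frac{au}{2s}-o(1)\le\KL P{R^w}\le\frac{(1-\delta)tb}{(1-\epsilon)L^2}\le\frac{tb}{L^2}.
\]
Letting $w\to\infty$, we obtain $L\le2sb/(\epsilon\xi a)$. This contradicts the choice of $L$, and proves the lemma.\qed

\begin{thebibliography}{99}

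\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. (2) \textbf{194} (2021), 795--815.

\bibitem{Bell} T.~Bell, \emph{The Park--Pham theorem with optimal convergence rate}, Electron. J. Combin. \textbf{30} (2023), no.~2.

\bibitem{BCW} T.~Bell, S.~Chueluecha and L.~Warnke, \emph{Note on sunflowers}, Discrete Math. \textbf{344} (2021), 112367.

\bibitem{BHL} M.~Buci\'c, F.~He and H.~Lee, \emph{Proof of the Erd\H{o}s--Szemer\'edi sunflower conjecture}, arXiv:2610.26686 (2026).

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. (2) \textbf{194} (2021), 475--495.

\bibitem{KM} M.~G.~Karpovsky and V.~D.~Milman, \emph{Coordinate density of sets of vectors}, Discrete Math. \textbf{24} (1978), 177--184.

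\bibitem{KSY} G.~O.~H.~Katona, Y.~Shubin and Z.~Yang, \emph{Stability and exact bounds in sum-intersection Erd\H{o}s--Ko--Rado problems}, arXiv:2612.10302 (2026).

\bibitem{KS} G.~Kozma and W.~Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.

\bibitem{McDiarmid} C.~McDiarmid, \emph{Clutter percolation and random graphs}, Math. Programming Stud. \textbf{13} (1980), 17--25.

\bibitem{OpenAI} OpenAI, \emph{An exponential bound for sunflowers}, preprint, November 24, 2026, \url{https://github.com/openai/math}.

\bibitem{Pajor} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours \textbf{16}, Hermann, Paris, 1985.

\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proceedings of the 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.

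\bibitem{Rao} A.~Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020), Paper No.~2, 8~pp.

\end{thebibliography}

\end{document}
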